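\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\gr}[1]{\mathbf{gr}(#1)}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\profto}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\shortmid$\hidewidth\cr}}}
\newcommand{\step}[1]{\xrightarrow{\;#1\;}}

\title{A direct proof of full abstraction for parametrized bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lax extension of a parametrized functor induces a notion of bisimilarity relative to chosen relations on the parameters. The full abstraction theorem of Dal Lago and Galal states that this notion contains parametrized behavioral equivalence, and coincides with it when the extension is normal.

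We prove the theorem straight from the axioms, by composing one path of length two and one path of length three. The proof needs no auxiliary lemma, no greatest fixpoint and no closure property of bisimulations. It also avoids the additional hypotheses under which the original proof is carried out, and it applies to two different coalgebras. We then give a short uniform treatment of the four parametrized Barr extensions.
\end{abstract}

\paragraph*{Introduction}

Two states of a system can be compared locally, by exhibiting a bisimulation that relates them, or globally, by mapping them to the same state of another system. For coalgebras of a set functor~\cite{Rutten}, the global notion is behavioral equivalence. The local one depends on a way of letting the functor act on relations, such as the Barr extension~\cite{Barr} or, more generally, a lax extension. Marti and Venema~\cite{MV} showed that the two notions agree for lax extensions that are symmetric and normal. Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{GHNSW} showed that symmetry is unnecessary.

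Dal Lago and Galal~\cite{DG} carried this theory over to functors $T:\Set^\op\times\Set\times\Set\to\Set$, the shape underlying Atkey's parametrized monads~\cite{Atkey}. States are now compared relative to a relation $M$ on the contravariant parameter and a relation $N$ on the covariant one. Their development culminates in a full abstraction theorem~\cite[Section~4.4]{DG}: bisimilarity w.r.t.\ $(M,N)$ is complete for $(M,N)$-behavioral equivalence, and it is also sound if the extension is normal.

The purpose of this paper is to give a simpler proof of that theorem. The work lies in soundness, where a coalgebra has to be built from a bisimulation. The proofs in~\cite{DG} and~\cite{GHNSW} both first enlarge the bisimulation to a difunctional one, and both rely on a naturality lemma that computes the extension on difunctional relations. We show that both steps can be dropped. To define a map out of the quotient by a relation, one only has to check the generating pairs, and for those the required equation is a single application of lax composition.

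The quotient itself is classical. It is the pushout used in~\cite{GHNSW}, and relations whose pushout carries a coalgebra are the precocongruences of Hansen, Kupke and Pacuit~\cite{HKP}, which go back to the precongruences of Aczel and Mendler~\cite{AM}. Our completeness argument is the usual one, as in~\cite{MV,GHNSW,DG}. What we contribute is the shorter route to soundness.

\subsection*{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:background} recalls parametrized lax extensions, with the axioms written as rules for labelled arrows.
\item Section~\ref{sec:main} states and proves the full abstraction theorem and compares the proof with earlier ones.
\item Section~\ref{sec:barr}, which is independent of Section~\ref{sec:main}, treats the other theorem of~\cite{DG}, on the parametrized Barr extensions. One of its clauses needs a correction. The proofs are in Appendix~\ref{app:barr}.
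\item Section~\ref{sec:mealy} gives a Mealy machine that is covered by our proof and not by the original one.
\end{itemize}

\section{Background on parametrized lax extensions}\label{sec:background}

\subsection{Relations}

We use the notation of~\cite{DG}. Relations $R:X\profto Y$ are ordered by inclusion $\leq$, the composite ``first $R$, then $S$'' is $R;S$, and $R^t$ is the transpose. A function $f:X\to Y$ gives the relations $f_*=\{(x,f(x))\mid x\in X\}$ and $f^*=(f_*)^t$. We write $\gr{R}$ for $R$ regarded as a set of pairs. If $a,b$ are its two projections, then $R=a^*;b_*$. A relation is \emph{difunctional} if it has the form
\[
h_*;k^*=\{(c,d)\mid h(c)=k(d)\}
\]
for two functions $h,k$ with the same codomain.

\subsection{Parametrized lax extensions}

Throughout, $T:\Set^\op\times\Set\times\Set\to\Set$ is an arbitrary functor. Consider an operator $\Tbar$ that sends relations $M:A\profto B$, $N:C\profto D$ and $R:X\profto Y$ to a relation $\Tbar(M,N,R):T(A,C,X)\profto T(B,D,Y)$. We write
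\[
s\step{M,\,N,\,R}t\qquad\text{for}\qquad (s,t)\in\Tbar(M,N,R).
\]
The three axioms of~\cite[Section~2.2]{DG} then read as follows.

\begin{definition}\label{def:lax}
The operator $\Tbar$ is a \emph{parametrized lax extension} of $T$ if:
\begin{itemize}
\item[(L1)] $s\step{M,\,N,\,R}t$ implies $s\step{M',\,N',\,R'}t$ whenever $M'\leq M$, $N\leq N'$ and $R\leq R'$;
\item[(L2)] $s\step{M,\,N,\,R}t\step{M',\,N',\,R'}r$ implies $s\step{M;M',\;N;N',\;R;R'}r$;
\item[(L3)] for all functions $f,g,h$ and all $s$ in the domain of $T(f,g,h)$,
\[
s\step{f^*,\,g_*,\,h_*}T(f,g,h)(s)\qquad\text{and}\qquad T(f,g,h)(s)\step{f_*,\,g^*,\,h^*}s.
\]
\end{itemize}
It is \emph{normal} if $s\step{\id,\,\id,\,\id}t$ holds exactly when $s=t$.
\end{definition}

\section{Parametrized behavioral equivalence}\label{sec:main}

\subsection{Bisimilarity and behavioral equivalence}

We fix a parametrized lax extension $\Tbar$ and the following data:
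\begin{itemize}
\item coalgebras $\alpha:X\to T(A,C,X)$ and $\beta:Y\to T(B,D,Y)$;
\item an arbitrary relation $M:A\profto B$, with projections $a:\gr{M}\to A$ and $b:\gr{M}\to B$;
\item a difunctional relation $N=h_*;k^*$, where $h:C\to W$ and $k:D\to W$.
\end{itemize}

\begin{definition}
A relation $R:X\profto Y$ is a \emph{$\Tbar$-bisimulation w.r.t.\ $(M,N)$} if
\[
\alpha(x)\step{M,\,N,\,R}\beta(y)\qquad\text{for all }(x,y)\in R.
\]
Two states are \emph{$\Tbar$-bisimilar w.r.t.\ $(M,N)$} if some such $R$ relates them.
\end{definition}

For functions $f:X\to Z$ and $g:Y\to Z$, we abbreviate
\[
\hat f:=T(a,h,f)\circ\alpha:X\to T(\gr{M},W,Z),\qquad
\hat g:=T(b,k,g)\circ\beta:Y\to T(\gr{M},W,Z).
\]

\begin{definition}\label{def:beh}
States $x\in X$ and $y\in Y$ are \emph{$(M,N)$-behaviorally equivalent} if there are functions $f:X\to Z$, $g:Y\to Z$ and $\zeta:Z\to T(\gr{M},W,Z)$ such that
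\[
\zeta\circ f=\hat f,\qquad \zeta\circ g=\hat g,\qquad f(x)=g(y).
\]
\end{definition}

For $\beta=\alpha$ these are the notions of~\cite[Sections~4.2 and~4.4]{DG}. There, the last equation is expressed by asking that $(x,y)$ belong to a relation whose projections form a weak pullback of $f$ and $g$; that relation is $f_*;g^*$. Likewise, the weak pullback condition imposed there on $N$ says that $N=h_*;k^*$.

\subsection{Full abstraction}

\begin{theorem}[stated in~\cite{DG} for $\beta=\alpha$]\label{thm:main}
Any two $(M,N)$-behaviorally equivalent states are $\Tbar$-bisimilar w.r.t.\ $(M,N)$. If $\Tbar$ is normal, the converse holds too.
\end{theorem}

\begin{proof}
\emph{Completeness.} Let $f,g,\zeta$ be as in Definition~\ref{def:beh} and put $R:=f_*;g^*$. For every $(x,y)\in R$ we have $\hat f(x)=\zeta(f(x))=\zeta(g(y))=\hat g(y)$, so (L3) gives a path
\[
\alpha(x)\step{a^*,\,h_*,\,f_*}\hat f(x)=\hat g(y)\step{b_*,\,k^*,\,g^*}\beta(y).
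\]
Its labels compose to $(M,N,R)$. By (L2), $R$ is a bisimulation.

\smallskip
\emph{Soundness.} Let $R$ be a bisimulation. Let $Z$ be the quotient of $X+Y$ by the equivalence relation generated by $R$, with canonical maps $f:X\to Z$ and $g:Y\to Z$. For every $(x,y)\in R$ we have $f(x)=g(y)$, and (L3) gives the outer arrows of a path
\begin{equation}\label{eq:path}
\hat f(x)\step{a_*,\,h^*,\,f^*}\alpha(x)\step{M,\,N,\,R}\beta(y)\step{b^*,\,k_*,\,g_*}\hat g(y).
\end{equation}
The composite labels satisfy
\[
a_*;M;b^*\geq\id,\qquad h^*;N;k_*\leq\id,\qquad f^*;R;g_*\leq\id,
\]
because, respectively, $(a(m),b(m))\in M$ for all $m\in\gr{M}$, the maps $h,k$ agree on $N$-related pairs, and $f,g$ agree on $R$-related pairs. By (L2), (L1) and normality, $\hat f(x)=\hat g(y)$. Thus the map $[\hat f,\hat g]$ on $X+Y$ identifies all generating pairs, so it factors through $Z$. The resulting map $\zeta$ satisfies $\zeta\circ f=\hat f$ and $\zeta\circ g=\hat g$, and every pair in $R$ is behaviorally equivalent.
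\end{proof}

The presentation $(W,h,k)$ of $N$ was arbitrary, and bisimilarity does not mention it. The theorem therefore holds whether this presentation is fixed in advance or existentially quantified in Definition~\ref{def:beh}.

\subsection{Comparison with earlier proofs}

Both earlier soundness proofs rest on \emph{naturality}. For an ordinary lax extension $\overline F$ of an endofunctor $F$, this is the equation
\[
\overline F(f_*;R;g^*)=(Ff)_*;\overline F(R);(Fg)^*,
\]
see~\cite[Proposition~III.1.4.3]{HST}. A three-variable version is proved in~\cite{DG}.

The proof in~\cite{DG} forms the greatest bisimulation and argues that it is an equivalence relation, hence difunctional. It then applies naturality and passes to the pushout. To get an equivalence relation, it assumes among other things that $M\leq\id$ and that $N$ is an equivalence relation. These assumptions are not in the statement of the theorem, and without them bisimilarity need not be an equivalence relation (Section~\ref{sec:mealy}).

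The simplest earlier argument we know is the non-parametrized one of~\cite[Theorem~III.1]{GHNSW}, which applies to a wider class of relators. For a normal lax extension it has three steps. Naturality shows that the extension preserves difunctional relations. It follows that the difunctional closure of a simulation is again a simulation. Finally, the coalgebra on the pushout is shown to be well defined by a case analysis of how elements get identified. One could also reach Theorem~\ref{thm:main} this way, after using three-variable naturality to reduce to the endofunctor $T(\gr{M},W,-)$.

The path~\eqref{eq:path} replaces the reduction and all three steps. Composing on both sides with arrows from (L3) is the same device that proves one inclusion of naturality. The saving comes from applying it once, to the given relation $R$, so that nothing has to be known about the pairs that the quotient adds to $R$.

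\section{The parametrized Barr extensions}\label{sec:barr}

We group the two covariant variables into one. Thus $U=(C,X)$ and $V=(D,Y)$ are objects of $\Set\times\Set$, and $S=(N,R):U\profto V$ is a pair of relations, with all operations taken componentwise. Let $a,b$ be the projections of $\gr{M}$, and $p,q$ those of $\gr{S}$. The four operators of~\cite[Section~3.4]{DG} are
\begin{align*}
\LL_1(M,S)&=T(\id,p)^*;T(a,\id)_*;T(b,\id)^*;T(\id,q)_*,\\
\LL_2(M,S)&=T(a,\id)_*;T(b,p)^*;T(\id,q)_*,\\
\LL_3(M,S)&=T(\id,p)^*;T(a,q)_*;T(b,\id)^*,\\
\LL_4(M,S)&=T(a,\id)_*;T(\id,p)^*;T(\id,q)_*;T(b,\id)^*.
\end{align*}

They can be handled together by looking at elements. Write $e\cdot s$ for $T(\id,e)(s)$ and $s\cdot f$ for $T(f,\id)(s)$. By functoriality, these two actions are associative and commute with each other.

\begin{definition}
A \emph{witness} for $(s,t)\in T(A,U)\times T(B,V)$ over $(M,S)$ is an element $w\in T(\gr{M},\gr{S})$ with
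\[
p\cdot w=s\cdot a\qquad\text{and}\qquad q\cdot w=t\cdot b.
\]
It is \emph{left} if $w=s_0\cdot a$ for some $s_0\in T(A,\gr{S})$ with $p\cdot s_0=s$. It is \emph{right} if $w=t_0\cdot b$ for some $t_0\in T(B,\gr{S})$ with $q\cdot t_0=t$.
\end{definition}

\begin{lemma}\label{lem:witness}
The relation $\LL_4(M,S)$ consists of the pairs that have a witness. For $\LL_3$ the witness must be left, for $\LL_2$ right, and for $\LL_1$ both left and right.
\end{lemma}

\begin{theorem}[{\cite[Section~3.4]{DG}}, with clause 6 corrected]\label{thm:barr}
For $i\in\{1,2,3,4\}$:
\begin{enumerate}
\item $\LL_i(\id,\id)=\id$;
\item $\LL_i(M,S)\leq\LL_i(M',S')$ whenever $M'\leq M$ and $S\leq S'$;
\item $\LL_i(M,\id);\LL_i(M',\id)\leq\LL_i(M;M',\id)$;
\item $\LL_i(\id,S;S')\leq\LL_i(\id,S);\LL_i(\id,S')$;
\item $\LL_i(f^*,e_*)=T(f,e)_*$ and $\LL_i(f_*,e^*)=T(f,e)^*$ for all maps $f$ and $e$;
\item $\LL_i(M,S)^t=\LL_{\sigma(i)}(M^t,S^t)$, where $\sigma$ fixes $1$ and $4$ and exchanges $2$ and $3$;
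\item $\LL_i(M,S)\leq\Tbar(M,S)$ for every parametrized lax extension $\Tbar$ of $T$.
\end{enumerate}
\end{theorem}

In~\cite{DG}, clause 6 is stated with $\sigma(i)=i$ for all $i$, and the proof is written out for $i=1$. By the version above, the cases $i=2$ and $i=3$ of that statement are each equivalent to $\LL_2=\LL_3$. This fails for the state functor.

\begin{example}
Let $T(A,C,X)=(C\times X)^A$. Take $A,C,D,X,Y$ to be singletons, $B=\emptyset$, $M=\emptyset$, $N=\id$ and $R=\emptyset$. There is exactly one pair $(s,t)$, and the empty function is a right witness for it. It has no left witness, since $T(A,\gr{S})$ is empty. Hence $\LL_2(M,S)\neq\LL_3(M,S)$.
\end{example}

Witnesses also give a supply of extensions to which Theorem~\ref{thm:main} applies. The following result is obtained in~\cite[Section~3.4]{DG} under an additional ``weak interchange'' hypothesis.

\begin{proposition}\label{prop:L4}
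If $T(P,-):\Set\times\Set\to\Set$ preserves weak pullbacks for every set $P$, then $\LL_4$ is a normal parametrized lax extension.
\end{proposition}

\section{Case study: Mealy machines}\label{sec:mealy}

Mealy machines are the coalgebras of $T(I,O,X)=(O\times X)^I$. This functor satisfies the hypothesis of Proposition~\ref{prop:L4}. By Lemma~\ref{lem:witness}, $\LL_4(M,N,R)$ relates two functions when they send $M$-related inputs to $N$-related outputs and $R$-related states.

Take $I=O=\{0,1\}$ and a machine $\alpha=\beta$ with two states,
\[
\alpha(x_0)(i)=(i,x_0),\qquad \alpha(x_1)(i)=(0,x_1).
\]
Let $M=\{(0,1)\}$ and $N=\id$. Every transition is a loop, so $x$ is bisimilar to $y$ exactly when the output of $x$ on $0$ equals the output of $y$ on $1$. Bisimilarity is therefore $\{(x_0,x_1),(x_1,x_1)\}$. It is neither reflexive nor symmetric, so an argument that first shows it to be an equivalence relation cannot apply. By Theorem~\ref{thm:main}, it is nonetheless exactly $(M,N)$-behavioral equivalence.

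\paragraph*{Conclusion and future work}

Full abstraction for parametrized bisimilarity follows from the axioms by composing two short paths, with no condition on $M$ and no symmetry of the extension. For a functor that ignores its parameters, the same lines prove the theorem of Marti and Venema without its symmetry assumption. Difunctionality of $N$ remains, since it is part of the definition of behavioral equivalence. It would be interesting to find an ordered version of that definition for which the path~\eqref{eq:path} also handles preorders $N$.

\appendix

\section{Proofs for Section~\ref{sec:barr}}\label{app:barr}

We write $a',b'$ and $p',q'$ for the projections of $M'$ and $S'$, and $a'',b''$ and $p'',q''$ for those of $M;M'$ and $S;S'$. Choosing an intermediate element for each pair in $M;M'$ gives maps $c:\gr{M;M'}\to\gr{M}$ and $c':\gr{M;M'}\to\gr{M'}$ with
\begin{equation}\label{eq:mid}
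ac=a'',\qquad bc=a'c',\qquad b'c'=b''.
\end{equation}
In the same way we get $d:\gr{S;S'}\to\gr{S}$ and $d':\gr{S;S'}\to\gr{S'}$ with $pd=p''$, $qd=p'd'$ and $q'd'=q''$.

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
For $\LL_4$ this is the definition of the composite. The other composites unfold as follows.
\begin{itemize}
\item $\LL_3$ asks for $s_0$ with $p\cdot s_0=s$ and $q\cdot s_0\cdot a=t\cdot b$. The corresponding witness is $s_0\cdot a$.
\item $\LL_2$ asks for $t_0$ with $s\cdot a=p\cdot t_0\cdot b$ and $q\cdot t_0=t$. The corresponding witness is $t_0\cdot b$.
\item $\LL_1$ asks for $s_0,t_0$ with $p\cdot s_0=s$, $q\cdot t_0=t$ and $s_0\cdot a=t_0\cdot b$. The corresponding witness is this common value.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barr}]
By functoriality, we may replace a span of projections by an isomorphic span. If $M=\id$, every witness $w$ is left and right, with $s_0=t_0=w$. If $S=\id$, the same holds with $s_0=s$ and $t_0=t$. So in clauses 1, 3 and 4 it is enough to consider $i=4$.
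\begin{enumerate}
\item The witness equations read $s=w=t$.

\item Let $j:\gr{M'}\to\gr{M}$ and $l:\gr{S}\to\gr{S'}$ be the inclusions, which commute with the projections. If $w$ is a witness over $(M,S)$, then $l\cdot w\cdot j$ is one over $(M',S')$. It is left via $l\cdot s_0$ if $w$ is left via $s_0$, and right via $l\cdot t_0$ if $w$ is right via $t_0$.

\item A pair $(s,t)$ is in $\LL_4(M,\id)$ exactly when $s\cdot a=t\cdot b$. If also $t\cdot a'=r\cdot b'$, then~\eqref{eq:mid} gives $s\cdot a''=t\cdot bc=t\cdot a'c'=r\cdot b''$.

\item Let $w$ be a witness for $(s,r)$ over $(\id,S;S')$, and put $t:=qd\cdot w=p'd'\cdot w$. Then $d\cdot w$ and $d'\cdot w$ are witnesses for $(s,t)$ and $(t,r)$.

\item For $M=f^*$ and $S=e_*$, take $(a,b)=(f,\id)$ and $(p,q)=(\id,e)$. The witness equations read $w=s\cdot f$ and $t=e\cdot w$. So a witness exists exactly when $t=T(f,e)(s)$. It is left via $s$ and right via $w$. The second equation follows by clause 6.

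\item Transposition exchanges $(s,a,p)$ with $(t,b,q)$. This preserves the witness equations and exchanges left with right.

\item A witness $w$ for $(s,t)$ gives, by (L3), a path
\[
s\step{a^*,\,\id}s\cdot a=p\cdot w\step{\id,\,p^*}w\step{\id,\,q_*}q\cdot w=t\cdot b\step{b_*,\,\id}t.
\]
Its labels compose to $(M,S)$, and we conclude by (L2).\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L4}]
Theorem~\ref{thm:barr} gives normality, (L1) and (L3). For (L2), let $w$ be a witness for $(s,t)$ over $(M,S)$, and $w'$ a witness for $(t,r)$ over $(M',S')$. By~\eqref{eq:mid},
\[
q\cdot w\cdot c=t\cdot bc=t\cdot a'c'=p'\cdot w'\cdot c'.
\]
Let $Q$ be the pullback of $q$ and $p'$, with projections $n$ and $n'$. By hypothesis there is $z\in T(\gr{M;M'},Q)$ with $n\cdot z=w\cdot c$ and $n'\cdot z=w'\cdot c'$. Forgetting the intermediate element gives a map $e:Q\to\gr{S;S'}$ with $p''e=pn$ and $q''e=q'n'$. Then
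\[
p''e\cdot z=p\cdot w\cdot c=s\cdot a''\qquad\text{and}\qquad q''e\cdot z=q'\cdot w'\cdot c'=r\cdot b'',
\]
so $e\cdot z$ is a witness for $(s,r)$ over $(M;M',\,S;S')$.
\end{proof}

\end{document}
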